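\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{mydef}{Definition}[section]
\newtheorem{theo}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{corol}[mydef]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Solutions of the semiclassical Einstein equation\\ for every local spacetime geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semiclassical Einstein equation relates the curvature of spacetime to the renormalised stress tensor of a quantum field in a Hadamard state. Existence theorems are available for cosmological, static and conformally static spacetimes, but the existence of solutions without symmetry has remained open. We give two answers for the real linear scalar field in four dimensions, with any mass and curvature coupling other than the conformally invariant pair. First, every smooth Lorentzian metric solves the equation near each of its points, in a suitable quasi-free Hadamard state. More generally, every smooth conserved symmetric tensor is locally the stress tensor of such a state. Second, on a bounded region of any prescribed size, every metric sufficiently close to the Minkowski metric is a solution, provided the Minkowski vacuum is one. The proofs adapt the reverse-engineering of probe couplings used in asymptotic measurement schemes. The required stress tensor is produced by correlations between nine families of probe pulses and the waves they excite, and positivity of the state is obtained from weak squeezing of modes of large amplitude.
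\end{abstract}

\noindent{\it Keywords}: semiclassical gravity, Hadamard states, renormalised stress tensor, back-reaction, probe fields

\section{Introduction}

In semiclassical gravity, spacetime is classical and matter is quantum. A solution consists of a Lorentzian metric $g$ and a Hadamard state $\omega$ of a quantum field propagating on $g$, subject to
\begin{equation}\label{eq:SCE}
G_{ab}+\Lambda g_{ab}=-8\pi G_{\rm N}\,\langle T_{ab}\rangle_\omega .
\end{equation}
The right-hand side has been well understood since the work of Wald~\cite{Wald77}; see also~\cite{HW01,Moretti}. Solving the equation is much harder than defining it. The stress tensor contains up to four derivatives of the metric and depends on it nonlocally. Moreover, the Hadamard condition ties the state to all derivatives of the metric, so even the construction of initial data is difficult.

Rigorous progress has relied on symmetry. For homogeneous and isotropic cosmologies there are existence theorems by Pinamonti~\cite{Pin}, Pinamonti and Siemssen~\cite{PS}, Gottschalk and Siemssen~\cite{GS}, and Meda, Pinamonti and Siemssen~\cite{MPS}. Sanders~\cite{Sanders} determined the symmetric solutions on the Einstein static universe by fixing the metric and solving for the state. Static and conformally static spacetimes were treated by Ju\'arez-Aubry~\cite{JA} and by Ju\'arez-Aubry and Modak~\cite{JAM}, spherically symmetric characteristic data by Janssen and Verch~\cite{JV}, and linear stability by Meda and Pinamonti~\cite{MP}. For general spacetimes, conjectures on the initial value problem were formulated in~\cite{JAKMS}. To our knowledge, there is no theorem giving solutions of~\eqref{eq:SCE} without a symmetry assumption, even on a small open set, and it has not been known which local geometries can occur.

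We will show that \emph{all} of them occur. Unless the scalar field is conformally invariant, every smooth metric is locally the metric of an exact solution of~\eqref{eq:SCE} (Theorem~\ref{thm:local}). The size of the neighbourhood depends on the metric. Near Minkowski spacetime we can instead fix the region in advance, as large as we like, and then the metrics that solve~\eqref{eq:SCE} there fill a whole neighbourhood of the flat metric (Theorem~\ref{thm:open}). These are existence theorems in which the state is adapted to the metric. We do not prove well-posedness for a state given in advance.

The method comes from measurement theory. Fewster, Jubb and Ruep~\cite{FJR} showed how to make a probe field measure any prescribed observable of a scalar field. They obtain the coupling function by dividing the desired test function by a nowhere vanishing probe solution, so that the first Born term is exactly the target. They isolate this term by making the coupling weak and the probe observable correspondingly large, and they combine several probes to reach more complicated targets.

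Our target is a stress tensor, and we use these ideas in two places. First, we ignore positivity and look for a smooth correction $w(x,y)$ to a two-point function with a given stress tensor. Our probes are pulses concentrated on null hypersurfaces, and $w$ correlates each pulse with the wave that it excites through a coupling function. To leading order the couplings are found by dividing the target by the nowhere vanishing amplitudes of the pulses. The remaining terms form a Volterra operator and can be removed exactly. Second, we restore positivity by adding noise, whose energy must then be cancelled. For this we squeeze a mode of amplitude $\lambda^{-1}$ with strength $\lambda^{2}$. As $\lambda\to0$, only the term linear in the squeezing survives, and it may have either sign.

Several other ingredients are classical. Progressing waves are treated in~\cite{Friedlander}, and we solve the characteristic problem by Rendall's method~\cite{Rendall}. Impulsive plane waves are familiar probes in inverse scattering~\cite{RakeshSalo}. Our reference state comes from a spacetime deformation as in~\cite{FNW}. The way we obtain negative energy goes back to Epstein, Glaser and Jaffe~\cite{EGJ}, and Lemma~\ref{lem:dense} rests on the antilocality of Segal and Goodman~\cite{SG}.

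The paper is organised as follows. Sect.~\ref{sec:setup} states the results, and Sect.~\ref{sec:pop} illustrates the construction in its simplest case. The classical problem is solved in Sect.~\ref{sec:classical}, and the states are constructed in Sect.~\ref{sec:quantum}. We interpret the results in Sect.~\ref{sec:interp} and conclude in Sect.~\ref{sec:outlook}. Technical proofs are in the appendices.

\section{The semiclassical equation and its solutions}\label{sec:setup}

We use signature $(+,-,-,-)$ and the curvature conventions of~\cite{BD}, in which $\Box\nabla_bF=\nabla_b\Box F-R_{ab}\nabla^aF$. The field operator is
\[
P=\Box+V,\qquad V=m^2+\xi R,\qquad m\ge0,\quad \xi\in\R,
\]
with retarded ($+$) and advanced ($-$) Green operators $E^\pm$~\cite{BGP}. Throughout, we assume
\begin{equation}\label{eq:nonconf}
(m,\xi)\neq(0,\tfrac16).
\end{equation}

A \emph{bisolution} is a smooth function $w(x,y)$ annihilated by $P$ in each variable. Square brackets denote restriction to the diagonal, and a prime denotes differentiation in $y$. With $F=[w]$, set
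\begin{align}
\Theta_{ab}[w]&=[\nabla_{(a}\nabla'_{b)}w]-\tfrac12g_{ab}\big([\nabla^c\nabla'_cw]-VF\big),\notag\\
T_{ab}[w]&=\Theta_{ab}[w]+\xi\,(g_{ab}\Box-\nabla_a\nabla_b-R_{ab})F. \label{eq:T}
\end{align}
The tensor $T[w]$ is conserved and depends only on the symmetric part of $w$. For a real solution $u$, $T[u\otimes u]$ is the classical stress tensor.

We identify a quasi-free state with its two-point function, and fix any locally covariant, conserved prescription for $\langle T_{ab}\rangle$ by Hadamard point-splitting~\cite{Wald77,Moretti}. Local curvature terms may be included in it. If $\omega$ is Hadamard, then $\langle T\rangle_\omega$ is smooth and conserved. If $w$ is a real symmetric bisolution and $\omega+w$ is of positive type, then $\omega+w$ is again a quasi-free Hadamard state, and
\begin{equation}\label{eq:diff}
\langle T\rangle_{\omega+w}=\langle T\rangle_\omega+T[w].
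\end{equation}

\begin{theo}\label{thm:local}
Let $(M,g)$ be a smooth, time-oriented, four-dimensional Lorentzian manifold and let $S_{ab}$ be a smooth real symmetric tensor with $\nabla^aS_{ab}=0$. Every $p\in M$ has a globally hyperbolic open neighbourhood $O$ carrying a quasi-free Hadamard state $\omega$ with
\[
\langle T_{ab}\rangle_\omega=S_{ab}\quad\text{on }O.
\]
In particular, for any $G_{\rm N}>0$ and $\Lambda\in\R$, the state can be chosen so that~\eqref{eq:SCE} holds on $O$.
\end{theo}

\begin{theo}\label{thm:open}
Suppose that the Minkowski metric $\eta$ and its vacuum state solve~\eqref{eq:SCE}. For every compact $K\subset\R^4$ there are $N_0\in\mathbb N$ and $\epsilon_K>0$ with the following property. If $g$ is smooth, $g=\eta$ outside $K$, and $\|g-\eta\|_{C^{N_0}}<\epsilon_K$, then $(\R^4,g)$ carries a quasi-free Hadamard state for which~\eqref{eq:SCE} holds throughout $K$.
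\end{theo}

\paragraph*{Remarks:}
\begin{enumerate}
\item No symmetry, analyticity or energy condition is assumed.
\item The hypothesis of Theorem~\ref{thm:open} only fixes the value of $\Lambda$.
\item Assumption~\eqref{eq:nonconf} is necessary. For $(m,\xi)=(0,\frac16)$ the trace of $\langle T\rangle_\omega$ does not depend on the state.
\end{enumerate}

\section{A proof of principle}\label{sec:pop}

Consider the massless field in Minkowski spacetime, and suppose that we only wish to prescribe $[w]$, the change in the expectation value of the Wick square. Let $F$ be a test function and put $\tau=t-x^1$. For each $s$, the characteristic initial value problem gives a smooth solution $z(s,\cdot)$ that agrees with $F$ on the null plane $\tau=s$ (see Lemma~\ref{lem:char}). Every function of $\tau$ solves the wave equation. Therefore
\[
w(x,y)=\int\delta(\tau(x)-s)\,z(s,y)\,\dd s=z(\tau(x),y)
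\]
is a bisolution with $[w]=F$. One family of probe pulses has reproduced an arbitrary function of four variables.

Three difficulties remain. In curved spacetime the pulses develop tails. The stress tensor has several components, linked by a conservation law. Finally, adding $w$ to a two-point function will usually destroy positivity. The first two are resolved in Sect.~\ref{sec:classical}, and the third in Sect.~\ref{sec:quantum}.

\section{Classical bisolutions with prescribed stress tensor}\label{sec:classical}

\subsection{Backgrounds}

On $\R^4$, with coordinates $(t,\mathbf x)$, let
\[
Q=[-1,1]^4,\qquad D_0=[-6,2]\times[-10,10]^3,\qquad D=[-20,20]^4 .
\]
We write $\|\cdot\|_N$ for the $C^N$ norm on $D$. A family of functions is \emph{bounded} if it is bounded in every $C^N$ norm on the compact sets concerned.

A \emph{background} is a smooth metric with $g=\eta$ outside $Q$ and $\|g-\eta\|_3\le\epsilon_0$. We fix $\epsilon_0$ so small that the following hold.
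\begin{itemize}
\item[(G1)] The surfaces of constant $t$ are spacelike Cauchy surfaces, and the coordinate speed of light is less than $1.1$. In particular, $I^-(Q)\cap\{t>-6\}$ lies in the interior of $D_0$.
\item[(G2)] For each $\theta\in S^2$, the function $t-\theta\cdot\mathbf x$ on $\{t\le-1\}$ continues to a solution $\tau_\theta$ of $\nabla^a\tau\nabla_a\tau=0$ on $\{t\le20\}$. It is smooth in $(\theta,x)$, and $\ell_\theta=\dd\tau_\theta$ is uniformly close to $\dd t-\theta\cdot\dd\mathbf x$.
\item[(G3)] There are nine fixed directions $\theta_j$ for which the tensors $\ell_j\otimes\ell_j$ form a basis of the trace-free symmetric tensors at each point, with uniformly bounded dual basis.
\item[(G4)] The geodesics normal to the hyperplane $x^1=0$ give coordinates on a neighbourhood of $D$ that are $C^1$-close to the Cartesian ones.
\end{itemize}
These statements hold for $\eta$, where the squares of null covectors span the trace-free symmetric tensors. They persist for small $\epsilon_0$ by the dependence of geodesics on the metric and the inverse function theorem. All the objects just introduced stay bounded when $g$ does.

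For $\tau=\tau_\theta$, define the transport operator $L=2\ell^a\nabla_a+\Box\tau$. For any smooth $b$ and any distribution $f$ on $\R$,
\begin{equation}\label{eq:prog}
P\big(b\,f(\tau)\big)=f(\tau)\,Pb+f'(\tau)\,Lb .
\end{equation}
Let $a=a_\theta$ solve $La=0$ with $a=1$ for $t\le-1$. It is \emph{nowhere vanishing}. Note also that $\tau$ does not decrease along future-directed causal curves.

Let $\cE_g$ be the space of smooth real symmetric tensors on $D$ that are conserved with respect to $g$ and vanish for $t\le-5$. Let $\cW$ be the space of real symmetric bisolutions on $\R^4\times\R^4$ whose Cauchy data on $\{t=-1\}\times\{t=-1\}$ are Schwartz functions, with the topology of these data. We identify bisolutions on different backgrounds if they have the same data there.

\subsection{Identities on the diagonal}

For a bisolution $w$, not necessarily symmetric, put
\[
F=[w],\qquad J_a=[\nabla_aw],\qquad K_{ab}=[\nabla_a\nabla_bw].
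\]
The field equation in each variable and the rule $\nabla[w]=[\nabla w]+[\nabla'w]$ give
\begin{gather}
\tr K=-VF,\qquad \Box F=2\nabla^aJ_a,\qquad \nabla^a\Theta_{ab}=\tfrac12F\,\nabla_bV,\label{eq:ids}\\
\Theta_{ab}=\nabla_{(a}J_{b)}-\tfrac12g_{ab}\nabla^cJ_c-K_{ab}.\label{eq:Theta}
\end{gather}
Write $K^\circ$ for the trace-free part of $K$, so that $K=K^\circ-\frac14VFg$. Then \eqref{eq:ids} and~\eqref{eq:Theta} imply
\begin{equation}\label{eq:system}
\begin{aligned}
\Box F-2\nabla^aJ_a&=0,\\
\Box J_b-R_{ab}J^a+\tfrac12\nabla_b(VF)-F\,\nabla_bV&=2\nabla^aK^\circ_{ab}.
\end{aligned}
\end{equation}
This is a normally hyperbolic system for $(F,J)$, with a source determined by $K^\circ$. It will therefore be enough to control the nine components of $K^\circ$.

\subsection{Reverse-engineering the couplings}

\begin{theo}\label{thm:classical}
For every background $g$ and every $e\in\cE_g$ there is $w\in\cW$ with $T[w]=e$ on $Q$. If $(g,e)$ ranges over a bounded family, then $w$ can be chosen in a bounded subset of $\cW$.
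\end{theo}

We need two lemmas, both proved in Appendix~\ref{app:char}. The first describes the wave excited by a pulse $\delta(\tau-s)$ through a coupling function $\rho$.

\begin{lem}\label{lem:char}
Let $\rho\in C_c^\infty(\R^4;\R)$ be supported in $\{t\le3\}$, and let $h$ be the solution of $Lh=\rho$ that vanishes at early times. There is a smooth real function $z(s,x)$ on $\R\times\{t\le3\}$, vanishing for $s$ outside a compact set, such that
\[
P_xz=0,\qquad z(\tau(x),x)=h(x),\qquad 1_{\{\tau\ge s\}}\,z(s,\cdot)=E^+\big(\rho\,\delta(\tau-s)\big).
\]
If $g$ and $\rho$ range over bounded families and the supports of $\rho$ lie in a fixed compact set, then $z$ can be chosen in a bounded family, with fixed support in $s$.
\end{lem}

An operator will be called \emph{of Born type} if it is a finite sum of operators
\begin{equation}\label{eq:born}
H\longmapsto\int\kappa(s,x)\,E^+\big(\delta(\tau-s)\,LH\big)(x)\,\dd s ,
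\end{equation}
where $\kappa$ is smooth and possibly matrix-valued. Different terms may use different directions $\theta$.

\begin{lem}\label{lem:volterra}
Let $\cK$ be of Born type, and let $f$ be smooth on $\{t\le3\}$ with compact support in $\{-5\le t\le3\}$. Then $H+\cK H=f$ has a smooth solution on $\{t\le3\}$, supported in $J^+(\supp f)$. Bounded families of $g$, $\kappa$ and $f$, with the supports of $f$ in a fixed compact set, give bounded families of solutions.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Fix $\chi\in C_c^\infty((-7,3)\times(-20,20)^3)$ with $\chi=1$ on $D_0$.

\emph{Step 1: the target.} Let $F_0$ be the solution of
\begin{equation}\label{eq:trace}
(3\xi-\tfrac12)\,\Box F_0+m^2F_0=\chi\tr e
\end{equation}
that vanishes for $t\le-5$. For $\xi\ne\frac16$ this is a retarded solution of a wave equation. For $\xi=\frac16$ it is found by dividing by $m^2$, which is nonzero by~\eqref{eq:nonconf}. Define
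\begin{gather*}
\Theta_0=\chi e-\xi\,(g\Box-\nabla\nabla-\mathrm{Ric})F_0,\qquad J_0=\tfrac12\nabla F_0,\\
(K_0)_{ab}=\nabla_{(a}(J_0)_{b)}-\tfrac12g_{ab}\dv J_0-(\Theta_0)_{ab}.
\end{gather*}
On $I^-(Q)$ we have $\chi e=e$. Conservation of $e$ gives $\dv\Theta_0=\frac12F_0\nabla V$ there. Equation~\eqref{eq:trace} gives $\tr\Theta_0=-\frac12\Box F_0+VF_0$, and hence $\tr K_0=-VF_0$. Thus $(F_0,J_0,K_0)$ satisfies \eqref{eq:ids}--\eqref{eq:system} on $I^-(Q)$.

\emph{Step 2: one family of probes.} Fix a direction. Let $b(s,x)$ be the function given by Lemma~\ref{lem:char} for $\rho=-\chi Pa$. By~\eqref{eq:prog}, the pulses
\[
u_s=a\,\delta(\tau-s)+1_{\{\tau\ge s\}}\,b(s,\cdot)
\]
satisfy $Pu_s=(1-\chi)(Pa)\,\delta(\tau-s)$, which vanishes in the interior of $D_0$.

Let $H$ be a real test function supported in $\{-5\le t\le3\}$. Let $z$ be given by Lemma~\ref{lem:char} for the coupling function $\rho=LH$, so that $z(\tau(x),x)=H(x)$. Define
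\[
v(s,y)=\int_{-\infty}^s(s-s')\,z(s',y)\,\dd s'
\]
and
\begin{equation}\label{eq:wH}
w_H(x,y)=\int u_s(x)\,v(s,y)\,\dd s=a(x)\,v(\tau(x),y)+\int_{-\infty}^{\tau(x)}b(s,x)\,v(s,y)\,\dd s .
\end{equation}
This function is smooth, and is a bisolution in the interior of $D_0\times D_0$.

Differentiate~\eqref{eq:wH} at most twice in $x$ and set $y=x$. The only term containing $\partial_s^2v=z$ is $a\,\ell\otimes\ell\,H$. Every other term is a smooth multiple of $v(\tau(x),x)$ or $(\partial_sv)(\tau(x),x)$, or an integral of $v(s,x)$ over $s\le\tau(x)$ against a smooth function. Each of these can be written as $\int_{-\infty}^{\tau(x)}\kappa(s,x)z(s,x)\,\dd s$, with $\kappa$ smooth and independent of $H$. By Lemma~\ref{lem:char}, this is~\eqref{eq:born}. Consequently
\begin{equation}\label{eq:leading}
F[w_H],\qquad J[w_H],\qquad K[w_H]-a\,\ell\otimes\ell\,H
\end{equation}
are all obtained from $H$ by operators of Born type. In particular, they vanish for $t\le-5$.

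\emph{Step 3: nine families.} Let $w=\sum_{j=1}^9w_{H_j}$, using the directions in (G3). The tensors $a_j\,\ell_j\otimes\ell_j$ form a basis of the trace-free symmetric tensors, because the $a_j$ do not vanish. Expanded in this basis, the equation $K^\circ[w]=K_0^\circ$ reads
\[
H+\cK H=f,\qquad H=(H_1,\dots,H_9),
\]
where $\cK$ is of Born type and $f$ consists of the components of $K_0^\circ$. Solve this by Lemma~\ref{lem:volterra}, and cut $H$ off between $t=2$ and $t=3$. Since $\cK$ is retarded, $K^\circ[w]=K_0^\circ$ still holds for $t\le2$.

\emph{Step 4: the remaining components.} The pair $(F[w]-F_0,\,J[w]-J_0)$ vanishes for $t\le-5$ and solves the homogeneous version of~\eqref{eq:system} on $I^-(Q)\cap\{t>-6\}$. By uniqueness for the Cauchy problem, it vanishes on $I^-(Q)$. The first identity in~\eqref{eq:ids} then gives $K[w]=K_0$, and~\eqref{eq:Theta} gives $\Theta[w]=\Theta_0$. Hence $T[w]=e$ on $I^-(Q)$, and by continuity on $Q$.

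\emph{Step 5: a global bisolution.} Symmetrise $w$. In each variable, multiply its Cauchy data at $t=-1$ by a fixed real function in $C_c^\infty((-10,10)^3)$ that equals $1$ on $[-5,5]^3$. The new data define an element of $\cW$, which agrees with the symmetrised $w$ on $Q\times Q$ by (G1). Every step sends bounded families to bounded families.
\end{proof}

\subsection{Effort and localisation}

Any one seminorm of $w$ can be controlled by finitely many derivatives of the target.

\begin{corol}\label{cor:effort}
Let $\cG$ be a bounded set of backgrounds and $q$ a continuous seminorm on $\cW$. There are $N$ and $C$ with the following property. For every bounded family of pairs $(g,e)$ with $g\in\cG$, $e\in\cE_g$ and $\|e\|_N\le1$, the solutions in Theorem~\ref{thm:classical} can be chosen to form a bounded set on which $q\le C$.
\end{corol}

\begin{proof}
Otherwise, for each $N$ there is a bounded family $\mathcal B_N$ with $\|e\|_N\le1$ for which the conclusion fails with $C=N$. The union of the $\mathcal B_N$ is bounded, because $\|e\|_M\le1$ on $\mathcal B_N$ whenever $N\ge M$. Theorem~\ref{thm:classical} gives a bounded set of solutions for the union. On this set $q$ is bounded by some $C_0$, which is a contradiction for $N\ge C_0$.
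\end{proof}

We also need to cut off a tensor without spoiling its conservation. Let $B_r$ be the open cube of half-width $r$ about the origin in the coordinates of (G4). Then $Q\subset B_2$. The next lemma is proved in Appendix~\ref{app:cut}.

\begin{lem}\label{lem:cut}
For $0<r\le2$ there is a continuous linear map $\Gamma_r$ from smooth conserved symmetric tensors on $\overline{B_{2r}}$ to $\cE_g$, such that $\Gamma_re=e$ on $B_r$. Moreover:
\begin{enumerate}
\item $\|\Gamma_2e\|_N\le C_N\|e\|_{N+2}$, uniformly for $g$ in a bounded set.
\item If the $(N+2)$-jet of $e$ vanishes at the origin, then $\|\Gamma_re\|_N\le C_N\,r\,\|e\|_{C^{N+3}(B_{2r})}$, with $C_N$ independent of $r$.
\end{enumerate}
\end{lem}

\section{Quantum states with prescribed stress tensor}\label{sec:quantum}

\subsection{The reference state}

On a background $g$, let $\psi_k$ be the solution equal to $e^{-\ii\varpi_kt+\ii k\cdot\mathbf x}$ for $t\le-1$, where $\varpi_k=\sqrt{m^2+|k|^2}$. The in-vacuum is
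\[
\omega_0=\int\psi_k\otimes\overline{\psi_k}\;\dd\mu(k),\qquad \dd\mu=\frac{\dd^3k}{(2\pi)^3\,2\varpi_k}.
\]
It agrees with the Minkowski vacuum for $t<-1$, and is therefore Hadamard everywhere~\cite{FSW}. Let $\cC$ be the set of real symmetric bisolutions $w$ for which $\omega_0+w$ is of positive type. This set is convex and contains $0$. Positivity can be tested in $\{t<-1\}$, so $\cC$ does not depend on $g$ under our identification by Cauchy data.

By (G2) there are no caustics, and geometric optics~\cite{Lax} gives
\begin{equation}\label{eq:wkb}
\psi_k=e^{-\ii|k|\tau_\theta}\big(a_\theta+|k|^{-1}r_k\big),\qquad \theta=k/|k|,\quad|k|\ge1 .
\end{equation}
Here the $r_k$ form a bounded family on $D$, uniformly for $g$ in a bounded set. To obtain any given $C^N$ bound, one solves sufficiently many transport equations and applies the energy estimate to the remainder.

\subsection{Restoring positivity with noise}

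Put $U_k=\psi_k$ for $|k|\ge1$. For $|k|<1$, let $U_k$ be the solution with Cauchy data $(e^{\ii k\cdot\mathbf x},-\ii e^{\ii k\cdot\mathbf x})$ at $t=-1$. Write $\langle k\rangle=(1+|k|^2)^{1/2}$. Let $\cN$ be the set of measurable, rapidly decreasing functions $n$ with $0\le n(k)\le\langle k\rangle^{-6}$. The \emph{noise} with profile $n\in\cN$ is
\[
W_n=\int n(k)\,\big(U_k\otimes\overline{U_k}+\overline{U_k}\otimes U_k\big)\,\dd^3k .
\]
It is a real symmetric bisolution of positive type.

The family $\{W_n\}$ is not bounded, but the family of its stress tensors is. Indeed, the phases in~\eqref{eq:wkb} cancel on the diagonal, so that
\begin{equation}\label{eq:modebound}
\|T[U_k\otimes\overline{U_k}]\|_N\le C_N\langle k\rangle^2\qquad\text{for every }N,
\end{equation}
uniformly for $g$ in a bounded set. Since $\langle k\rangle^{-4}$ is integrable,
\begin{equation}\label{eq:noisebound}
\sup_{n\in\cN}\|T[W_n]\|_N<\infty\qquad\text{for every }N.
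\end{equation}

Noise can dominate any $w\in\cW$. Write $U_k^+=U_k$ and $U_k^-=\overline{U_k}$. Fourier transformation of the Cauchy data gives
\[
w=\sum_{\sigma,\sigma'=\pm}\iint c_{\sigma\sigma'}(k,k')\;U_k^\sigma\otimes\overline{U_{k'}^{\sigma'}}\;\dd^3k\,\dd^3k' ,
\]
with rapidly decreasing coefficients. Set
\[
m_w(k)=\sum_{\sigma,\sigma'}\int\big(|c_{\sigma\sigma'}(k,k')|+|c_{\sigma\sigma'}(k',k)|\big)\,\dd^3k',\qquad q_M(w)=\sup_k\,\langle k\rangle^Mm_w(k).
\]
The $q_M$ are continuous seminorms on $\cW$, independent of $g$. Applying $|\alpha\beta|\le\frac12(|\alpha|^2+|\beta|^2)$ under the integral in $w(\bar f,f)$, we find for $\epsilon>0$ that
\begin{equation}\label{eq:dom}
m_w\le\epsilon n\quad\Longrightarrow\quad w+\epsilon W_n\ \text{ is of positive type}.
\end{equation}

There is an apparent circularity here. The noise changes the stress tensor, and correcting that change requires more noise. The next lemma removes the circularity by treating all profiles at once.

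\begin{lem}\label{lem:exact}
Let $\cG$ be a bounded set of backgrounds. There are $N$ and $\delta>0$ with the following property. Let $g\in\cG$, let $e$ be a tensor on an open set $U\subset Q$, and let $\epsilon>0$. Suppose that for each $n\in\cN$ there are $w^n\in\cC$ and $e^n\in\cE_g$ with
\[
e^n=e-T[w^n]-\epsilon\,T[W_n]\quad\text{on }U,\qquad\|e^n\|_N\le\epsilon\delta,
\]
and that the family $\{e^n\}$ is bounded. Then there is $w\in\cC$ with $T[w]=e$ on $U$.
\end{lem}

\begin{proof}
Take $N$ and $C>0$ from Corollary~\ref{cor:effort} for $q=q_6$, and let $\delta=1/C$. After rescaling, that corollary provides $v^n\in\cW$ with $T[v^n]=e^n$ on $Q$, such that
\[
c_M:=\sup_nq_M(v^n)<\infty\quad\text{for all }M,\qquad c_6\le\epsilon .
\]
Define
\[
n_*(k)=\epsilon^{-1}\inf_{M\ge6}c_M\langle k\rangle^{-M}.
\]
Then $n_*\in\cN$, and $m_{v^n}\le\epsilon n_*$ for every $n\in\cN$. In particular this holds for $n=n_*$, so $v^{n_*}+\epsilon W_{n_*}$ is of positive type by~\eqref{eq:dom}. Therefore
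\[
w=w^{n_*}+\epsilon W_{n_*}+v^{n_*}
\]
belongs to $\cC$. By construction, $T[w]=e$ on $U$.
\end{proof}

\subsection{Weak squeezing of large modes}

It remains to find the approximate solutions $w^n$. For $f\in C_c^\infty(\{|k|>1\})$, put $\psi_f=\int f(k)\psi_k\,\dd\mu$. If $\|f\|_{L^2(\mu)}\le1$, then $\omega_0-\psi_f\otimes\overline{\psi_f}$ is of positive type by the Cauchy--Schwarz inequality. Now add back the corresponding term for the squeezed mode $\sqrt{1+s^2}\,\psi_f+s\,\overline{\psi_f}$. This shows that, for every $s\in\R$,
\begin{equation}\label{eq:squeeze}
w_{f,s}=s\sqrt{1+s^2}\,\big(\psi_f\otimes\psi_f+\overline{\psi_f}\otimes\overline{\psi_f}\big)+s^2\big(\psi_f\otimes\overline{\psi_f}+\overline{\psi_f}\otimes\psi_f\big)\ \in\ \cC .
\end{equation}

\begin{lem}\label{lem:jets}
Let $g$ be a background and $M\in\mathbb N$. The $M$-jet at the origin of any smooth conserved symmetric tensor is the $M$-jet of $T[w]$ for some $w\in\cC$.
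\end{lem}

\begin{proof}
Let $\mathcal J$ be the finite-dimensional space of these jets. Let $\cV$ be the space of $(M+2)$-jets at the origin of smooth real solutions, and write $ju$ for the jet of $u$. The $M$-jet of $T[w]$ is a linear function $\pi$ of the jet of $w$, which is a symmetric element of $\cV\otimes\cV$. By Lemma~\ref{lem:cut} and Theorem~\ref{thm:classical}, the elements $\pi(v\otimes v)$ with $v\in\cV$ span $\mathcal J$.

We claim that the set $\mathcal B=\{j\psi_f:\|f\|_{L^2(\mu)}\le1\}$ is the whole complexification $\cV_{\mathbb C}$. It is convex and balanced. If it were a proper subset, some nonzero linear functional $h$ on $\cV_{\mathbb C}$ would be bounded on it, and then
\begin{equation}\label{eq:L2}
\int_{|k|>1}|h(j\psi_k)|^2\,\dd\mu<\infty .
\end{equation}
Using the field equation, represent $h$ by a nonzero differential operator at the origin containing at most one time derivative. Let $d\ge0$ be its order and $h_d$ its principal symbol.

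The polynomial $h_d$ is affine in the time component of a covector. Above each nonzero spatial covector lie two distinct null covectors, so $h_d$ cannot vanish on the whole null cone. The spatial direction of $\ell_\theta(0)$ is uniformly close to $-\theta$, and so covers the sphere as $\theta$ varies. Real multiples of the $\ell_\theta(0)$ therefore fill the null cone. Hence $h_d(\ell_\theta(0))\ne0$ on a nonempty open set of directions. Since $a_\theta(0)\neq0$, formula~\eqref{eq:wkb} gives $|h(j\psi_k)|\ge c|k|^d$ for large $k$ in an open cone, with $c>0$. This contradicts~\eqref{eq:L2} and proves the claim.

Given $v\in\cV$, $\beta\in\R$ and $\lambda>0$, choose $f$ with $\|f\|_{L^2(\mu)}\le1$ and $j\psi_f=v/\lambda$. Take $s=\beta\lambda^2$ in~\eqref{eq:squeeze}. The jet of $w_{f,s}$ is then
\[
\big(2\beta+\mathcal O(\lambda^2)\big)\,v\otimes v\qquad(\lambda\to0).
\]
Thus the closure of the image of $\cC$ in $\mathcal J$ is a convex set containing all the lines $\R\,\pi(v\otimes v)$. These lines span $\mathcal J$, so the image is dense. A dense convex subset of a finite-dimensional space is the whole space.
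\end{proof}

\begin{lem}\label{lem:dense}
Let $g=\eta$ and $n\in\cN$. Then $-W_n$ lies in the closure of the convex cone $\R_+\cC$ in $C^\infty(D\times D)$.
\end{lem}

\begin{proof}
We first show that the $\psi_f$ approximate every smooth complex solution in $C^\infty(D)$. Let $h$ be a distribution supported in $D$ that annihilates all $\psi_f$. On solutions, $h$ acts by pairing the Cauchy data at $t=0$ with two compactly supported distributions. Hence
\[
0=h(\psi_k)=A(k)-\ii\varpi_kB(k)\qquad(|k|>1),
\]
where the Fourier transforms $A$ and $B$ of these distributions are entire. It follows that $A^2=-(m^2+k\cdot k)B^2$ on $\mathbb C^3$. The polynomial $m^2+k\cdot k$ has simple zeros, so it is not the square of a meromorphic function. Thus $A=B=0$, and $h$ annihilates all solutions. The Hahn--Banach theorem gives the approximation.

Letting $s\to0^\pm$ in $w_{f,s}/|s|$ and rescaling $f$, we see that the closed cone contains $\pm(\psi_f\otimes\psi_f+\overline{\psi_f}\otimes\overline{\psi_f})$ for all $f$. By the approximation just proved, it contains $\pm u\otimes u$ for every smooth real solution $u$. It therefore contains their closed linear span, and $W_n$ belongs to this span.
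\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take normal coordinates at $p$. For a sufficiently small unit of length they cover $Q$, and $g$ is as close to $\eta$ in $C^3(Q)$ as we wish. The change of unit only rescales $m$ and the other constants. Cutting off $g-\eta$ inside $Q$ gives a background, again called $g$, which agrees with the original metric near the origin. Take $N$ and $\delta$ from Lemma~\ref{lem:exact} for $\cG=\{g\}$.

The tensor $e=S-\langle T\rangle_{\omega_0}$ is smooth and conserved on some $\overline{B_{2r_0}}\subset Q$. By~\eqref{eq:noisebound}, the $(N+2)$-jets at the origin of $e-T[W_n]$, for $n\in\cN$, form a bounded set in a finite-dimensional space. This set lies in the convex hull of finitely many jets of conserved tensors. By Lemma~\ref{lem:jets}, those are the jets of $T[w_1],\dots,T[w_I]$ for some $w_i\in\cC$.

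For each $n$ we can therefore choose a convex combination $w^n$ of $w_1,\dots,w_I$ such that
\[
d^n=e-T[w^n]-T[W_n]
\]
has vanishing $(N+2)$-jet at the origin. The $d^n$ are conserved and form a bounded family on $\overline{B_{2r_0}}$. By Lemma~\ref{lem:cut}, there is $r\le r_0$, independent of $n$, such that $e^n=\Gamma_rd^n$ satisfies $\|e^n\|_N\le\delta$. For this fixed $r$, the family $\{e^n\}$ is bounded.

Lemma~\ref{lem:exact}, with $\epsilon=1$ and $U=B_r$, now gives $w\in\cC$ with $T[w]=e$ on $B_r$. By~\eqref{eq:diff}, the state $\omega_0+w$ has stress tensor $S$ there. Restrict it to a causally convex neighbourhood $O\subset B_r$ of the origin. For the last assertion, take $S=-(G+\Lambda g)/(8\pi G_{\rm N})$, which is conserved by the Bianchi identity.
\end{proof}

For the second theorem we use the continuity of the stress tensor in the metric, which is a standard property of point-splitting~\cite{HW01}. If backgrounds $g_i$ converge to $\eta$ in $C^\infty$, then
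\begin{equation}\label{eq:cont}
\langle T\rangle_{\omega_0(g_i)}\longrightarrow\langle T\rangle_{\omega_0(\eta)}\qquad\text{in }C^\infty(D).
\end{equation}
The argument is recalled in Appendix~\ref{app:cont}.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Choose the unit of length so that $K\subset Q$. The $C^\infty$ topology is metrisable, so it suffices to show the following: if backgrounds $g_i$ converge to $\eta$ in $C^\infty$, then for large $i$ there is a state solving~\eqref{eq:SCE} on $Q$. We write $T_i$ and $T_\eta$ for the maps~\eqref{eq:T} on these backgrounds. The tensors
\[
e_i=-\frac{G[g_i]+\Lambda g_i}{8\pi G_{\rm N}}-\langle T\rangle_{\omega_0(g_i)}
\]
are conserved with respect to $g_i$. They tend to zero in $C^\infty(D)$, by~\eqref{eq:cont} and the hypothesis.

Take $N$ and $\delta$ from Lemma~\ref{lem:exact} for the bounded set $\cG=\{g_i\}$. Put $\delta'=\delta/(4C_N)$, with $C_N$ from part 1 of Lemma~\ref{lem:cut}. By~\eqref{eq:noisebound}, the set $\{T_\eta[W_n]\}$ is precompact in $C^{N+2}(D)$. Hence there are $n_1,\dots,n_I\in\cN$ such that every $n\in\cN$ has an index $j(n)$ with
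\[
\|T_\eta[W_n]-T_\eta[W_{n_{j(n)}}]\|_{N+2}\le\delta'.
\]
By Lemma~\ref{lem:dense}, there are $w_1,\dots,w_I\in\cC$ and $\epsilon>0$ with
\[
\|T_\eta[w_j]+\epsilon\,T_\eta[W_{n_j}]\|_{N+2}\le\epsilon\delta'\qquad(1\le j\le I).
\]
A common $\epsilon$ can be used because $\cC$ is convex and contains $0$.

Solutions with fixed Cauchy data depend continuously on the metric. Thus $T_i[w_j]\to T_\eta[w_j]$ in $C^\infty(D)$, and likewise for each $U_k\otimes\overline{U_k}$. By~\eqref{eq:modebound} and dominated convergence, $T_i[W_n]\to T_\eta[W_n]$ in $C^{N+2}(D)$, uniformly in $n\in\cN$. For all large $i$ and all $n$, therefore,
\[
d^n=e_i-T_i[w_{j(n)}]-\epsilon\,T_i[W_n]\qquad\text{satisfies}\qquad\|d^n\|_{N+2}\le4\epsilon\delta' .
\]
Fix such an $i$. The tensors $e^n=\Gamma_2d^n$ form a bounded family in $\cE_{g_i}$, agree with $d^n$ on $Q$, and satisfy $\|e^n\|_N\le\epsilon\delta$. Lemma~\ref{lem:exact}, applied to the interior of $Q$, gives $w\in\cC$ with $T_i[w]=e_i$ on $Q$. The state $\omega_0(g_i)+w$ is the required solution.
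\end{proof}

\section{Physical interpretation}\label{sec:interp}

Theorem~\ref{thm:local} says that smoothness and conservation are the only restrictions on the germ of the renormalised stress tensor at a point. For example, with $\Lambda=0$, every point of every Ricci-flat spacetime has a neighbourhood on which some Hadamard state has exactly vanishing stress tensor. In that state the classical solution receives no back-reaction there.

The restriction to a neighbourhood cannot be dropped. For the minimally coupled field in Minkowski spacetime, the quantum energy inequality of Fewster and Eveson~\cite{FE} shows that a constant energy density $-\varrho<0$, measured relative to the vacuum, can last only for a time of order at most $\varrho^{-1/4}$. Our two theorems accommodate this in different ways. In the first, the target is arbitrary and the region shrinks. In the second, the region is arbitrary and the target must be small.

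There is also no conflict with the uniqueness theorems known in cosmology, such as that of~\cite{MPS}. Those prescribe the full two-point function on an initial surface, whereas we use precisely this freedom to steer the metric. The two-point function depends on six spatial variables and the metric on four spacetime variables. Our results show that the surplus suffices locally, even after the Hadamard condition and positivity are imposed. Any local restriction on semiclassical geometries must therefore come from an additional condition on the state, such as a bound on the fluctuations of the stress tensor. We have not estimated these fluctuations for the states constructed here.

\section{Discussion and Outlook}\label{sec:outlook}

We have shown that the semiclassical Einstein equation for a scalar field that is not conformally invariant has exact smooth solutions without symmetry. Every geometry occurs locally, and an open set of geometries occurs on any bounded region of Minkowski spacetime. Restricting a solution to a spacelike hypersurface also gives local Hadamard initial data that satisfy the semiclassical constraints, with arbitrary induced metric and second fundamental form.

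Several questions remain. Our states contain noise, and we do not know whether they can be chosen pure. For the conformally invariant field, it is natural to ask whether the trace anomaly is the only obstruction. It would also be desirable to solve the equation near an entire compact Cauchy surface, where Killing fields impose integral constraints. Finally, the well-posedness of the initial value problem for a prescribed state~\cite{JAKMS} is not settled by our results.

\appendix

\section{Proofs of Lemma~\ref{lem:char} and Lemma~\ref{lem:volterra}}\label{app:char}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
We work in $\{t<4\}$. Put $h_0=h$, and define $h_{j+1}$ by $Lh_{j+1}=-Ph_j$, with $h_{j+1}=0$ at early times. These are linear ordinary differential equations along the null generators, so all $h_j$ are smooth and supported in $J^+(\supp\rho)$.

Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ near $0$. By Borel's construction, if $\delta_j\in(0,1]$ decreases fast enough, then
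\[
z_0(s,x)=\sum_{j\ge0}\zeta\Big(\frac{\tau(x)-s}{\delta_j}\Big)\,h_j(x)\,\frac{(\tau(x)-s)^j}{j!}
\]
converges in $C^\infty$. One sequence $\delta_j$ works for an entire bounded family. The function $z_0$ is supported in $J^+(\supp\rho)$ in $x$, and in a compact set in $s$.

By~\eqref{eq:prog}, $Pz_0$ vanishes to infinite order on $\{\tau=s\}$. Hence $f_\pm=1_{\{\pm(\tau-s)\ge0\}}Pz_0$ are smooth in $(s,x)$. Let $\chi_1(t)$ equal $1$ for $t\le3$ and vanish near $t=4$, and set
\[
z=z_0-E^+f_+-E^-(\chi_1f_-).
\]
Then $z$ is smooth and $Pz=0$ for $t\le3$. Since $\tau$ is monotone along causal curves, the two correction terms are supported in $\{\tau\ge s\}$ and $\{\tau\le s\}$ respectively. They are smooth, so both vanish on $\{\tau=s\}$, and $z=h$ there.

Finally, $1_{\{\tau\ge s\}}z=1_{\{\tau\ge s\}}z_0-E^+f_+$ vanishes at early times. The operator $L$ is tangential to $\{\tau=s\}$, so~\eqref{eq:prog} gives
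\[
P\big(1_{\{\tau\ge s\}}z\big)=\delta(\tau-s)\,Lh=\rho\,\delta(\tau-s).
\]
Uniqueness of retarded solutions proves the last identity of the lemma. Boundedness follows from the estimates for the transport equations and the energy estimates for $E^\pm$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volterra}]
Consider smooth functions on $\{t\le3\}$ supported in the compact set $J^+(\supp f)\cap\{t\le3\}$. Operators of Born type preserve this support condition. Put
\[
|H|_{N,t}=\sum_{|\alpha|\le N}\|\partial^\alpha H(t,\cdot)\|_{L^2(\R^3)},
\]
where time derivatives are included. Commuting derivatives with $P$, the energy inequality and Gronwall's lemma give, for sources $Y$ in this class,
\[
|E^+Y|_{N,t}\le C_N\int_{-5}^t|Y|_{N-1,t'}\,\dd t'\qquad(N\ge1).
\]

Only a compact range of $s$ contributes to~\eqref{eq:born}, so we may assume that $\kappa$ has compact support in $s$. Write $\kappa(s,x)=\int\hat\kappa(\sigma,x)e^{\ii\sigma s}\,\dd\sigma$. Then~\eqref{eq:born} equals
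\[
\int\hat\kappa(\sigma,x)\,E^+\big(e^{\ii\sigma\tau}LH\big)(x)\,\dd\sigma .
\]
All $x$-derivatives of $\hat\kappa$ decrease rapidly in $\sigma$, while $|e^{\ii\sigma\tau}LH|_{N-1,t}\le C_N(1+|\sigma|)^{N-1}|H|_{N,t}$. Consequently
\[
|\cK H|_{N,t}\le C'_N\int_{-5}^t|H|_{N,t'}\,\dd t' .
\]
Iterating gives
\[
\sup_t|\cK^jf|_{N,t}\le\frac{(8C_N')^j}{j!}\,\sup_t|f|_{N,t}.
\]
The series $H=\sum_{j\ge0}(-\cK)^jf$ therefore converges in all these norms, and hence in $C^\infty$ by Sobolev embedding. The constants are uniform over bounded families.
\end{proof}

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

Let $\nu$ be the unit tangent field of the geodesics in (G4). Let $y$ be the signed arc length along them from $x^1=0$. The other three coordinates are the values of $t,x^2,x^3$ at the foot of the geodesic.

For a vector field $X$ orthogonal to $\nu$ and a function $f$, consider
\[
Z=\nu\otimes X+X\otimes\nu+f\,\nu\otimes\nu .
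\]
Since $\nabla_\nu\nu=0$,
\[
\dv Z=\big(\nabla_\nu X+(\dv\nu)X+\nabla_X\nu\big)+\big(\dv X+\dv(f\nu)\big)\,\nu ,
\]
and the first bracket is orthogonal to $\nu$. Given a vector field $Y$, we can therefore solve $\dv Z=Y$ by two successive linear ordinary differential equations along $\nu$, first for $X$ and then for $f$. We impose zero data at $y=0$ and call the solution $\mathcal IY$. Only the term $\dv X$ loses a derivative. Thus, for $Y$ supported in $B_4$,
\[
\|\mathcal IY\|_N\le C_N\|Y\|_{N+1},
\]
uniformly for $g$ in a bounded set.

In these coordinates, let $\chi_r$ be the dilation by $r$ of a fixed test function that is supported in $B_2$ and equals $1$ on $B_1$. Define
\[
\Gamma_re=\chi_re-\mathcal I\,\dv(\chi_re).
\]
This tensor is conserved. As $e$ is conserved, $\dv(\chi_re)$ vanishes on $B_r$. The equations along $\nu$ are then homogeneous there, so $\Gamma_re=e$ on $B_r$. Likewise, $\Gamma_re$ vanishes on every geodesic that misses $B_{2r}$. By (G4) it vanishes for $t\le-5$, so it belongs to $\cE_g$.

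Finally, $\|\Gamma_re\|_N\le C_N\|\chi_re\|_{N+2}$, which gives part 1. If the $(N+2)$-jet of $e$ vanishes at the origin, Taylor's theorem gives $\|\chi_re\|_{N+2}\le C\,r\,\|e\|_{C^{N+3}(B_{2r})}$. This proves part 2. \qed

\section{Continuity of the reference stress tensor}\label{app:cont}

We recall why~\eqref{eq:cont} holds. Fix a cube containing $J^-(D)\cap\{t\ge-2\}$ in its interior. For large $i$, the exponential maps of $g_i$ are close to translations on the relevant compact sets. The Hadamard parametrix $\mathsf H_M$, truncated at order $M$, is therefore defined for all pairs of points in the cube. The world function and the Hadamard coefficients depend continuously on the metric in $C^\infty$.

Applying $P$ to $\mathsf H_M$ in either variable gives a function of class $C^{M-c}$, with $c$ independent of $M$. This function depends continuously on the metric in that class. The difference $\omega_0-\mathsf H_M$ thus solves an inhomogeneous wave equation in each variable, with sources that converge as $i\to\infty$. It does not depend on $i$ when both points have $t\le-1$.

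Apply the energy estimates first in $x$, with $y$ in the flat past, and then in $y$. They show that $\omega_0-\mathsf H_M$ converges in $C^{M-c'}(D\times D)$, with $c'$ independent of $M$. The stress tensor is obtained from this difference by applying a second-order differential operator, restricting to the diagonal, and adding local curvature terms. As $M$ is arbitrary, \eqref{eq:cont} follows.

\end{document}
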